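\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}[lem]{Claim}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\odd}{odd}

\title{A Short Proof of the Expansion Threshold for\\ Locally Constructing Near Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local algorithm for the sparse spanning graph problem is handed one edge of a connected bounded-degree graph $G$. After a few probes it must say whether this edge lies in a fixed connected spanning subgraph with fewer than $(1+\eps)n$ edges. Levi, Moshkovitz, Ron, Rubinfeld and Shapira proved that a constant number of probes is enough when all $t$-vertex subgraphs of $G$ have expansion slightly below $1/\log t$, and that this fails slightly above $1/\log t$. We give a short proof of their theorem that relies on no outside result.
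\begin{itemize}
\item For the upper bound, one induction bounds the number of edges in the output of their algorithm. Balanced separators are not needed.
\item For the lower bound, which is the harder half, we replace their random construction and its reduction to degree $3$ by a known covering graph, and analyze it by counting paths and cycles. Its $t$-vertex subgraphs have expansion at most $21/\log t$, which also removes a factor of $(\log\log t)^2$ from the theorem.
\end{itemize}
\end{abstract}

\section{Introduction}

Any connected graph can be thinned out to a spanning tree, but the fate of a single edge may depend on the entire graph. Levi, Ron and Rubinfeld~\cite{LRR14} asked what happens if we may keep up to $(1+\eps)n$ edges, where $n$ is the number of vertices. Can each edge then be kept or discarded on the basis of a constant number of queries to the graph?

Levi, Moshkovitz, Ron, Rubinfeld and Shapira~\cite{LMRRS} answered this in terms of the expansion of subgraphs. If $H$ is a graph and $S\subseteq V(H)$, let $\partial_H(S)$ be the set of edges between $S$ and $V(H)\setminus S$, and put
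\[
\phi_H=\min\Big\{\,|\partial_H(S)|/|S| \;:\; 1\le |S|\le |V(H)|/2\,\Big\}.
\]
A graph is \emph{$f$-non-expanding} if $\phi_H\le f(t)$ for each of its subgraphs $H$ on $t\ge3$ vertices. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[\cite{LMRRS}, informal]\label{thm:informal}
The threshold for constant query complexity lies at expansion about $1/\log t$:
\begin{itemize}
\item When $f(t)$ is somewhat smaller than $1/\log t$, a deterministic algorithm finds a sparse connected spanning subgraph of every connected bounded-degree $f$-non-expanding graph with a constant number of queries per edge.
\item When $f(t)$ is somewhat larger than $1/\log t$, there are $3$-regular $f$-non-expanding graphs on which no constant-query algorithm that preserves connectivity, randomized or not, can discard even one edge.
\end{itemize}
\end{thm}

In~\cite{LMRRS} the first item is proved for $f(t)=C/(\log t\,(\log\log t)^2)$ with any constant $C$. The second is proved for $f(t)=(70\log\log t)^2/\log t$, with a lower bound of $(\log\log n)/8000$ queries. Theorems~\ref{thm:upper} and~\ref{thm:lower} below contain both statements. They give the first item for every non-increasing $f$ with $\sum_i f(2^i)<\infty$, and the second for $f(t)=21/\log t$ with a lower bound of $(\log\log n)/5$.

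The difficulty lies in finding a $3$-regular graph that has large girth, contains a bridge, and has no subgraph that expands well. The only earlier proof of Theorem~\ref{thm:informal} that we know of is the one in~\cite{LMRRS}, and it starts from a theorem of Moshkovitz and Shapira~\cite{MS15}. That theorem is proved by taking a random subgraph of the hypercube, deleting edges to control its girth and degrees, bounding the expansion of large and of small subgraphs by two different arguments, and converting sparse cuts into balanced separators. In~\cite{LMRRS} the resulting graph is pruned and made $3$-regular by a replacement product. Non-expansion must then be proved again, in two cases, one of which uses a weighted separator theorem for trees. It is proved a third time after the bridge is inserted.

The graph used here is $3$-regular and of large girth from the outset. Its vertices are labelled by points of a hypercube, and a direct count shows that the number of labels within Hamming distance $r$ of a given one is $2^{O(r)}$, \emph{whatever the dimension}. Any $t$ labels are therefore at average distance $\Omega(\log t)$, while adjacent labels are at distance at most $1$. So some coordinate gives a cut of expansion $O(1/\log t)$. This argument is made once, with the bridge already in place, and it covers subgraphs of all sizes.

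\subsection{Related work}

\subsubsection{Local algorithms for sparse spanning graphs}

On general bounded-degree graphs the problem requires $\Omega(\sqrt n)$ queries~\cite{LRR14}, and Lenzen and Levi~\cite{LL18} solved it with $\widetilde O(n^{2/3})$ queries for fixed $\eps$. We retain three ideas from~\cite{LMRRS}. They are the local form of Kruskal's algorithm~\cite{Kruskal56}, which goes back to~\cite{LRR14}, the creation of a bridge between two copies of a graph, and the relabelling argument of Lemma~\ref{lem:fool}.

\subsubsection{Covers and metric embeddings}

The graph $X$ of Subsection~\ref{subsec:graph} is the $\mathbb{Z}/2$-homology cover of a graph of logarithmic girth. Arzhantseva, Guentner and \v{S}pakula~\cite{AGS12} used homology covers, and the very cuts that we use, to construct coarse embeddings into Hilbert space. Ostrovskii~\cite{Ost12}, whose paper is the closest to our construction, showed that the cover embeds into $\ell_1$ with bounded distortion when the girth of the base graph is proportional to its diameter.

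Averaging over the cuts of an $\ell_1$ embedding in order to find a sparse one is the method of Linial, London and Rabinovich~\cite{LLR95}. It is applied to the hypercube in~\cite{MS15}, where it loses the logarithm of the dimension, and Le Coz~\cite[Theorem~4]{LeCoz} gives a general version for subgraphs of bounded-degree graphs. Combined with Ostrovskii's theorem, the method already implies that $3$-regular $O(1/\log t)$-non-expanding graphs of large girth exist. Our contribution is to bring these graphs to bear on Theorem~\ref{thm:informal}, and to replace the analysis of shortest paths in~\cite{Ost12} by the count in Claim~\ref{clm:count}. Estimates of this kind are familiar from the high-temperature expansion of the Ising model.

\subsubsection{Recursive partitioning}

The upper bound in~\cite{LMRRS} extends a decomposition theorem of Czumaj, Shapira and Sohler~\cite{CSS09}, and its proof goes through balanced separators. We instead charge each cut to its smaller side. This is a standard device in the analysis of recursive partitioning; see, for example,~\cite{KVV04}.

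\subsection{Organization}

Section~\ref{sec:prelim} describes the model. The two items of Theorem~\ref{thm:informal} are made precise and proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, which can be read independently. Graphs are finite and simple, and logarithms are to base $2$.

\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{LMRRS}. The input is a connected graph $G$ on the vertex set $\{1,\dots,n\}$ with maximum degree at most $d$, together with an ordered list of neighbors for each vertex. The algorithm knows $n$ and $d$. A \emph{query} $(x,i)$ returns the $i$-th entry in the list of $x$, or reports that there is none.

\begin{defn}\label{def:alg}
Let $\calA$ be an algorithm that is given an edge of $G$, makes at most $q$ queries, and then accepts or rejects the edge. Suppose that the spanning subgraph $G'$ formed by the accepted edges depends only on the input and on the random coins, which are shared by all edges. We call $\calA$ an \emph{$(\eps,q)$-local sparse spanning graph algorithm} for a family of graphs if, on every input from the family,
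\begin{enumerate}
\item[(i)] $G'$ is always connected, and
\item[(ii)] $|E(G')|<(1+\eps)n$ with probability at least $2/3$.
\end{enumerate}
\end{defn}

As in~\cite{LMRRS}, the family of graphs isomorphic to $G$ includes every numbering of the vertices and every ordering of the lists.

The \emph{girth} of a graph is the length of its shortest cycle, and is infinite for a forest. A \emph{bridge} is an edge that lies on no cycle, so a connected spanning subgraph contains all bridges. A walk $x_0,\dots,x_\ell$ is \emph{non-backtracking} if $x_{i-1}\ne x_{i+1}$ for $0<i<\ell$. If such a walk repeats a vertex, then a shortest segment between two equal vertices is a cycle. This gives the following.

\begin{fact}\label{fact:walk}
In a graph of girth at least $g$, a non-backtracking walk of length between $1$ and $g-1$ has distinct ends.
\end{fact}

\section{Upper bound}\label{sec:upper}

Here is the precise form of the first item of Theorem~\ref{thm:informal}.

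\begin{thm}\label{thm:upper}
Let $f:[3,\infty)\to[0,\infty)$ be non-increasing with $\sum_{i\ge2}f(2^i)<\infty$. For every $\eps>0$, the $f$-non-expanding graphs have a deterministic $(\eps,q)$-local sparse spanning graph algorithm, where $q$ depends only on $f$, $\eps$ and $d$. In particular this holds, for every $C>0$, when
\begin{equation}\label{eq:f}
f(x)=\frac{C}{\log x\,(\log\log x)^2}\;.
\end{equation}
\end{thm}

\subsection{Non-expanding graphs without short cycles}

The algorithm will simply destroy all short cycles. The next lemma shows that this leaves few edges.

\begin{lem}\label{lem:sparse}
Let $f$ be as in Theorem~\ref{thm:upper}, let $j\ge2$ be an integer, and put $\delta(n)=\sum_{j\le i\le\log n}f(2^i)$. An $f$-non-expanding graph $H$ with $n\ge1$ vertices and girth at least $2^j$ has fewer than $(1+\delta(n))n$ edges.
\end{lem}

\begin{proof}
We use induction on $n$. If $n<2^j$, then $H$ is a forest and has fewer than $n$ edges. Otherwise choose a set $S$ of size $1\le s\le n/2$ with $|\partial_H(S)|\le f(n)s$. The term with $i=\lfloor\log n\rfloor$ occurs in $\delta(n)$ but not in $\delta(s)$, and it is at least $f(n)$. Hence $\delta(s)+f(n)\le\delta(n)$. Applying the induction hypothesis to both sides of the cut gives
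\[
|E(H)|<\big(1+\delta(s)\big)s+f(n)s+\big(1+\delta(n-s)\big)(n-s)\le\big(1+\delta(n)\big)n\;.\qedhere
\]
\end{proof}

\subsection{The algorithm}

Order the edges $uv$ lexicographically by the pair $(\min\{u,v\},\max\{u,v\})$. Fix an integer $j\ge2$ with $\sum_{i\ge j}f(2^i)\le\eps$, and let $k=2^j$.

\begin{algorithm}[ht]
\caption{Local Kruskal rule (after~\cite{LRR14,LMRRS})}\label{alg:kruskal}
Given an edge $uv$:
\begin{enumerate}
\item Run a breadth-first search from $u$ to depth $k$, following only edges that precede $uv$.
\item Reject $uv$ if the search reaches $v$, and accept it otherwise.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $d\ge2$. Algorithm~\ref{alg:kruskal} makes at most $d+d^2+\dots+d^k\le d^{k+1}$ queries. The ends of a rejected edge are joined by a path of earlier edges. By induction along the order, the ends of every edge of $G$ are therefore connected in $G'$, so $G'$ is connected. The last edge of any cycle of length at most $k$ is rejected, so $G'$ has girth greater than $2^j$. Being a subgraph of $G$, it is also $f$-non-expanding. Lemma~\ref{lem:sparse} now gives $|E(G')|<(1+\eps)n$.

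The function in~\eqref{eq:f} is decreasing, and for $j\ge3$ it satisfies
\[
\sum_{i\ge j}f(2^i)=\sum_{i\ge j}\frac{C}{i(\log i)^2}\le\int_{j-1}^\infty\frac{C\,dx}{x(\log x)^2}\le\frac{C}{\log(j-1)}\;.
\]
So the theorem applies to it, and we can take $j=\lceil2^{C/\eps}\rceil+1$.
\end{proof}

The resulting depth $k$ is smaller than the depth $2^{2^{2C/\eps+3}}$ used in~\cite{LMRRS}, and the running time is again polynomial in the number of queries.

\section{Lower bound}\label{sec:lower}

We turn to the second item of Theorem~\ref{thm:informal}.

\begin{thm}\label{thm:lower}
Let $f(x)=21/\log x$. For infinitely many $n$ there is a connected $3$-regular $f$-non-expanding graph $G$ on $n$ vertices with the following property. If an algorithm makes fewer than $(\log\log n)/5$ queries per edge and satisfies condition~(i) of Definition~\ref{def:alg} on the graphs isomorphic to $G$, then it always accepts all edges of $G$. Consequently, a $(\frac12,q)$-local sparse spanning graph algorithm for these graphs must have $q\ge(\log\log n)/5$.
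\end{thm}

For $x\ge3$ we have $\log\log x>1/2$, and hence $21<(70\log\log x)^2$. So Theorem~\ref{thm:lower} implies the lower bound of~\cite{LMRRS}, constants included.

\subsection{A non-expanding cover}\label{subsec:graph}

This subsection constructs the graph $G$.

\begin{lem}\label{lem:graph}
For every integer $g\ge3$ there is a connected $3$-regular graph $G$ on at most $2^{2^{g+2}}$ vertices that contains a bridge, has girth at least $g$, and is $(21/\log x)$-non-expanding.
\end{lem}

We start from a classical result of Erd\H{o}s and Sachs~\cite{ES63} (see also~\cite[Chapter~III]{Bol78}). Its usual proof takes only a few lines, so we include it.

\begin{clm}\label{clm:base}
For every integer $g\ge3$ there is a $3$-regular graph $B$ on $2^{g+1}$ vertices with girth at least $g$.
\end{clm}

\begin{proof}
Among the graphs on $2^{g+1}$ vertices with maximum degree at most $3$ and girth at least $g$, let $B$ have the most edges. Suppose that $B$ is not $3$-regular. As the degree sum is even, we can pick either two vertices $a\ne b$ of degree at most $2$, or one vertex $a=b$ of degree at most $1$. At most $2(2^g-1)$ vertices are within distance $g-1$ of $\{a,b\}$, so some vertex $z$ is not. This vertex has a neighbor $w$, since otherwise we could add the edge $az$.

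Replace $zw$ by the two edges $az$ and $bw$. All degrees remain at most $3$. A cycle through a new edge contains a path of $B-zw$ that either joins $\{z,w\}$ to $\{a,b\}$ or joins $z$ to $w$. Such a path has length at least $g-1$, by the choice of $z$ in the first case and by the girth of $B$ in the second. So the girth is still at least $g$, contrary to the choice of $B$.
\end{proof}

Fix such a graph $B$; it has $3\cdot2^g$ edges. For a walk $W$ in $B$, let $\odd(W)$ be the set of edges that $W$ traverses an odd number of times. The vertices of odd degree in $\odd(W)$ are the two ends of $W$ if these differ, and there are none if $W$ is closed. For $v\in V(B)$ put
\[
\calD_v=\{\odd(W): W\text{ is a walk in $B$ starting at }v\}\;.
\]
The next claim is the key to the proof. The idea is that a set in $\calD_v$ consists of a path and some cycles, and that each cycle is long enough to pay for specifying its location.

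\begin{clm}\label{clm:count}
For every $v\in V(B)$ we have $\sum_{D\in\calD_v}8^{-|D|}<4$.
\end{clm}

\begin{proof}
Given $D=\odd(W)\in\calD_v$, delete edge sets of cycles from $D$ until a forest remains. This preserves the parity of all degrees, so every leaf of the forest is an end of $W$. Hence $D$ is an edge-disjoint union of a path starting at $v$, possibly of length $0$, and a set of cycles.

At most $4^\ell$ paths of length $\ell$ start at $v$. There are also at most $4^\ell$ cycles of length $\ell$ \emph{in all of $B$}. Indeed, there are none for $\ell<g$. For $\ell\ge g$, a cycle is specified by one of its edges, traversed in a fixed direction, and the next $\ell-2$ steps. This gives at most $3\cdot2^g\cdot2^{\ell-2}\le4^\ell$ possibilities. With $P$ ranging over the paths from $v$ and $Z$ over the cycles of $B$, both viewed as edge sets, we obtain
\[
\sum_{D\in\calD_v}8^{-|D|}
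\le\Big(\sum_P8^{-|P|}\Big)\prod_Z\big(1+8^{-|Z|}\big)
\le\Big(\sum_{\ell\ge0}2^{-\ell}\Big)\exp\Big(\sum_{\ell\ge3}2^{-\ell}\Big)
=2\exp(1/4)<4\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
\emph{The construction.}
Fix $o\in V(B)$. By the parity observation above, all walks $W$ from $o$ with the same set $x=\odd(W)$ end at the same vertex, which we call $\pi(x)$. Let $X$ be the graph on $\calD_o$ in which $x$ is adjacent to $x\sd\{e\}$ for each of the three edges $e$ of $B$ at $\pi(x)$. Here $\sd$ is symmetric difference, and passing to $x\sd\{e\}$ amounts to extending the walk along $e$. Thus $\pi(x\sd\{e\})$ is the other end of $e$, adjacency is symmetric, and $X$ is connected and $3$-regular. Moreover, $\pi$ maps the three neighbors of $x$ to the three neighbors of $\pi(x)$. It therefore maps a cycle of $X$ to a closed non-backtracking walk of the same length, and Fact~\ref{fact:walk} shows that $X$ has girth at least $g$.

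To obtain $G$, fix an edge $x_0x_1$ of $X$, take two copies of $X$, subdivide this edge once in each copy, and join the two new vertices. Then $G$ is connected and $3$-regular, has a bridge, and has girth at least $g$. It has $2|\calD_o|+2\le2\cdot2^{3\cdot2^g}+2\le2^{2^{g+2}}$ vertices.

\smallskip
\emph{Labels.}
Label both copies of each $x\in V(X)$ by the set $x$, and label the two new vertices by $x_0$. For $u,v\in V(G)$, let $\rho(u,v)$ be the size of the symmetric difference of their labels. Then $\rho(u,v)\le1$ whenever $u$ and $v$ are adjacent. For a fixed label $x$, the map $y\mapsto x\sd y$ sends $\calD_o$ injectively into $\calD_{\pi(x)}$, as we see by following a walk for $x$ backwards and then a walk for $y$. Each label is used at most four times, so Claim~\ref{clm:count} gives
\begin{equation}\label{eq:spread}
\sum_{v\in V(G)}8^{-\rho(u,v)}\le16\qquad\text{for every }u\in V(G)\;.
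\end{equation}

\smallskip
\emph{Non-expansion.}
Let $H$ be a subgraph of $G$ on $t\ge3$ vertices, and let $\bar\rho$ be the average of $\rho(u,v)$ over all $t^2$ ordered pairs of its vertices. By convexity and~\eqref{eq:spread}, we have $8^{-\bar\rho}\le t^{-2}\sum_{u,v\in V(H)}8^{-\rho(u,v)}\le16/t$. That is,
\begin{equation}\label{eq:far}
\log t\le3\bar\rho+4\;.
\end{equation}
For each $e\in E(B)$, split $V(H)$ in two according to whether the label contains $e$, and let $S_e$ be a part of size at most $t/2$, possibly empty. Exactly $\rho(u,v)$ of these splits separate $u$ from $v$. In particular, each of the at most $3t/2$ edges of $H$ lies in at most one of the sets $\partial_H(S_e)$. Therefore
\[
\phi_H\,\bar\rho
=\frac{\phi_H}{t^2}\sum_e2|S_e|\,(t-|S_e|)
\le\frac2t\sum_e\phi_H|S_e|
\le\frac2t\sum_e|\partial_H(S_e)|
\le3\;.
\]
Also $\phi_H\le3$, since all degrees are at most $3$. Multiplying~\eqref{eq:far} by $\phi_H$ now yields $\phi_H\log t\le3\cdot3+4\cdot3=21$.
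\end{proof}

\subsection{Any edge could be the bridge}

It remains to show that, when the girth is large, a few queries cannot rule out that the given edge is a bridge. The following lemma is a condensed form of the corresponding argument in~\cite{LMRRS}.

\begin{lem}\label{lem:fool}
Let $G$ be a connected $3$-regular graph with a bridge and with girth at least $g$, and let $q\ge0$ be an integer with $2q+1<g$. Suppose that $\calA$ makes at most $q$ queries per edge and satisfies condition~(i) of Definition~\ref{def:alg} on the graphs isomorphic to $G$. Then $\calA$ accepts every edge of $G$, whatever its coins.
\end{lem}

\begin{proof}
Fix the coins and run $\calA$ on an edge $uv$ of $G$. Let $F$ be the subgraph formed by $uv$ and the edges revealed by the queries. It has at most $q+1<g$ edges, so it is a forest on at most $2q+2$ vertices, none of them isolated. By repeatedly joining leaves of two different components, extend $F$ to a tree $T$ on the same vertices with maximum degree at most $3$. The added edges need not belong to $G$.

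Define $\sigma:V(T)\to V(G)$ by sending $u$ and $v$ to the two ends of a bridge and working outwards in $T$. Regard $u$ and $v$ as each other's parent, so that each vertex $x$ has one parent and at most two children. Send the children of $x$ to distinct neighbors of $\sigma(x)$, avoiding the image of the parent of $x$. The path in $T$ between two distinct vertices is then mapped to a non-backtracking walk of length at most $2q+1<g$. By Fact~\ref{fact:walk}, $\sigma$ is injective, and we extend it to a permutation of $V(G)$.

Let $G^*$ be the copy of $G$ in which $xy$ is an edge exactly when $\sigma(x)\sigma(y)\in E(G)$. Then $F\subseteq G^*$, and $uv$ is a bridge of $G^*$. Whenever a query $(x,i)$ in our run returned $y$, put $y$ in position $i$ of the list of $x$ in $G^*$. These requirements are compatible because they all hold in $G$. Complete the lists arbitrarily. With the same coins, $\calA$ makes the same queries and receives the same answers on $G^*$ as on $G$, so it reaches the same decision about $uv$. In $G^*$ this edge is a bridge and must be accepted.
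\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $g\ge3$, let $G$ be the graph of Lemma~\ref{lem:graph} and let $n$ be its number of vertices. Since $G$ contains a cycle we have $n\ge g$, so infinitely many values of $n$ occur. If $q<(\log\log n)/5$, then $q<(g+2)/5\le(g-1)/2$, and Lemma~\ref{lem:fool} applies. All $3n/2$ edges of $G$ are thus always accepted, and for $\eps=\frac12$ the inequality in condition~(ii) of Definition~\ref{def:alg} holds with probability $0$.
\end{proof}

\end{document}
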